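# Approximating Edge Dominating Set as Well as Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every maximal matching is a 2-approximation for Edge Dominating Set (EDS), and under the Unique Games Conjecture no smaller constant is achievable. The best known ratio on $n$-vertex graphs, obtained in 2008, is $2-\Theta(\log n/n)$.

First, we give a randomized polynomial-time algorithm with ratio $2-\Omega(1/\sqrt{\log k})$, where $k\le n$ is the size of the optimum. This matches the best known ratio for Vertex Cover, up to the hidden constant.

We then turn to graphs of maximum degree $\Delta$, where the known ratios have the form $2-O(1/\Delta)$. We achieve $2-\Omega(\log\log\Delta/\log\Delta)$, and we show that under the Unique Games Conjecture this is optimal up to the hidden constant. The approximation threshold of EDS in bounded degree is therefore $2-\Theta(\log\log\Delta/\log\Delta)$.

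Both algorithms rest on a decomposition of digraphs in which the separators themselves yield improvements to a maximum matching.

## 1 Introduction

In Edge Dominating Set (EDS) we look for a smallest set of edges whose endpoints form a vertex cover. The problem is equivalent to Minimum Maximal Matching (Yannakakis and Gavril, 1980), so any maximal matching is within a factor 2 of the optimum. The same device drives the constant-factor algorithms of Belmonte et al. (2023) for directed versions of the problem. In this paper we return to the undirected problem and ask by how much a maximal matching can be beaten.

Dudycz et al. (2019) showed that, under the Unique Games Conjecture (UGC), it cannot be beaten by a constant. A proof of the conjecture has recently been announced (OpenAI, 2026). What remains is the size of the term that can be subtracted from 2. For Vertex Cover this term is $\Omega(1/\sqrt{\log n})$ in general (Karakostas, 2009), and it is $\Theta(\log\log\Delta/\log\Delta)$ in bounded degree (Halperin, 2002; Austrin et al., 2011). For EDS the known terms are exponentially smaller.

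The algorithms for Vertex Cover do not transfer directly. A vertex cover gives a good edge dominating set only if it contains a large matching, and this is a global condition. The difficulty is already present in bipartite graphs, where Vertex Cover is in P.

| Class | Previous ratio | New ratio | Hardness (UGC) |
|---|---|---|---|
| All graphs | $2-\Theta(\frac{\log n}{n})$ | $2-\Omega(\frac1{\sqrt{\log k}})$ [Thm. 10] | any constant below 2 (Dudycz et al., 2019) |
| Maximum degree $\Delta$ | $2-\Theta(\frac1\Delta)$, for regular graphs | $2-\Omega(\frac{\log\log\Delta}{\log\Delta})$ [Thm. 11] | $2-O(\frac{\log\log\Delta}{\log\Delta})$ [Thm. 12] |

*Table 1: Approximability of EDS. Here $k$ is the size of the optimum.*

**Our contribution:** We bring EDS level with Vertex Cover in both settings (see Table 1). The results concern the unweighted problem, and we do not determine the leading constants.

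First, we reduce the approximation of EDS to two weak tasks: finding a fairly large independent set in a graph that has a very large one, and finding a fairly balanced one-way cut in a digraph that has a very good one (Theorem 9). Semidefinite programming solves both tasks, and this gives the two algorithms.

The main step of the reduction concerns digraphs (Theorem 4). Contracting a perfect matching of a bipartite graph gives a digraph. Small maximal matchings then correspond to large families of disjoint paths with no arc from a last vertex to a first vertex. Recursing on balanced separators finds such paths, but it loses the depth of the recursion, which is not bounded in terms of $\Delta$. We instead peel off sets whose boundary cannot be made much smaller. Every such boundary carries many disjoint paths, and a constant fraction of all these paths can be used at once. The loss does not depend on the size of the graph.

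Our second contribution is the matching lower bound in bounded degree (Theorem 12).

**Related Work:** The ratio $2-c\log n/n$ is due to Gotthilf et al. (2008). For connected $\Delta$-regular graphs, Baste et al. (2019) obtain $2-\frac1{\Delta-1}+\epsilon$. Constants below 2 are known for dense graphs (Cardinal et al., 2009; Schmied and Viehmann, 2012), and Fujito and Nagamochi (2002) give a 2-approximation for the weighted problem. Earlier NP-hardness bounds are $7/6$ (Chlebík and Chlebíková, 2006) and $1.18$ (Escoffier et al., 2015). Dudycz et al. (2021) extend the factor-2 hardness to bipartite graphs under stronger variants of the UGC.

We borrow several ideas. The link between vertex covers close to the matching number and 2-SAT appears in Mishra et al. (2011), and we use the implication digraph of Aspvall et al. (1979). Our Gaussian rounding follows Karger et al. (1998) and Halperin (2002). Our lower bound uses the reduction of Austrin et al. (2011), together with the idea of Dudycz et al. (2019) of matching the intended vertex cover to itself.

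## 2 Definitions and Preliminaries

**Graphs and digraphs:** For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. In a digraph, neighborhoods and *undirected paths* refer to the underlying graph. Two disjoint sets are *separated* if no edge or arc joins them. A pair $(X,Y)$ of disjoint sets is *one-way* if no arc goes from $X$ to $Y$. Disjoint paths are always vertex-disjoint. In Menger's theorem, a separator may contain endpoints of the paths.

**Matchings:** Throughout Sections 2–4, $G$ is the input graph and $k$ is the size of a minimum edge dominating set. Some maximal matching has exactly $k$ edges (Yannakakis and Gavril, 1980).

We fix a maximum matching $M$ and put $\nu=|M|$, so that $k\le\nu\le2k$. The edges of $M$ are called *pairs*. The vertex paired with $u$ is $\bar u$, and $\bar P=\{\bar u:u\in P\}$. The set $U$ of unmatched vertices is independent.

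A *reducing path* is an $M$-alternating path with at least three edges whose first and last edges are in $M$.

**Lemma 1.** *Let $U_0\subseteq U$ and $F\supseteq N(U_0)$. Given $s$ disjoint reducing paths whose endpoints form an independent set disjoint from $F$, we can construct an edge dominating set of size at most $\nu-s+|U\setminus U_0|$.*

*Proof.* Exchange matching and non-matching edges along the paths. This leaves $\nu-s$ edges. Then add an edge at each non-isolated vertex of $U\setminus U_0$. Every non-isolated vertex that is still untouched is an endpoint of a path or lies in $U_0$. These vertices form an independent set. ∎

**Lemma 2.** *Given an independent set $P$ and an integer $K\ge1$, we can compute $P_0\subseteq P$ and a set $F$ with $N(P_0)\subseteq F\subseteq N(P)$ such that $|P\setminus P_0|\le|N(P)|/K$, and $|F\setminus C|\le K|P\cap C|$ for every vertex cover $C$.*

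*Proof.* Start with $F=\emptyset$ and scan $P$. If $u$ has at most $K$ neighbors outside $F$, add them to $F$ and put $u$ in $P_0$. Otherwise add exactly $K$ of them to $F$. The first bound follows. A vertex $u\notin C$ adds only vertices of $C$, which gives the second. ∎

**Pieces and their digraphs:** A *piece* is a subgraph of $G$ induced by the endpoints of some pairs. Suppose that a piece is bipartite, with pairs $a_vb_v$ ($v\in V$) and sides $\{a_v\}$ and $\{b_v\}$. Its digraph has vertex set $V$ and an arc $(u,v)$ for each edge $a_ub_v$ with $u\ne v$. Note that $(X,Y)$ is one-way exactly when $\{a_v:v\in X\}\cup\{b_v:v\in Y\}$ is independent.

A *reducing family* in a digraph is a set of disjoint directed paths, each with at least one arc, such that no arc goes from the last vertex of a path to the first vertex of a path (possibly the same path). If $(X,Y)$ is one-way, then any set of disjoint directed paths from $Y$ to $X$ is a reducing family.

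A directed path $v_0\dots v_\ell$ gives the reducing path $b_{v_0}a_{v_0}b_{v_1}a_{v_1}\dots b_{v_\ell}a_{v_\ell}$. A reducing family therefore gives disjoint reducing paths whose endpoints form an independent set.

**Definition 3.** Let $0<\varepsilon,\beta\le1$. A digraph on $m$ vertices is *breakable* if it has a one-way pair $(X,Y)$ with $|X|,|Y|\ge m/10$ and $|X|+|Y|\ge(1-\varepsilon)m$. By *$(\varepsilon,\beta)$-routines* for $G$ we mean two polynomial-time algorithms that take a piece with $m$ pairs.

- **Routine I** returns an independent set of size at least $\beta m$, provided that one of size at least $(1-\varepsilon)m$ exists.
- **Routine II** takes a bipartite piece. It returns a one-way pair with both sets of size at least $\beta m$, provided that the digraph of the piece is breakable.

Our routines are randomized, and their outputs can be checked. After repetition we may assume that, with high probability, all calls behave as specified.

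## 3 Reducing Families in Digraphs

In this section we find a large reducing family in any digraph that has a one-way cut with many disjoint arcs crossing it in the opposite direction.

**Theorem 4.** *Suppose that $(\varepsilon,\beta)$-routines are available, and let $D$ be the digraph of a bipartite piece with $n$ pairs. Assume that $V(D)$ has a partition $X^*,Y^*,Z^*$ such that $(X^*,Y^*)$ is one-way, $|Z^*|\le\varepsilon n/10$, and there are at least $n/3$ disjoint arcs from $Y^*$ to $X^*$. Then we can find a reducing family of size $\Omega(\beta n)$ in polynomial time, without knowing the partition.*

### 3.1 Separators and paths

Our first lemma turns a one-way pair into an undirected separator, whose size is controlled by a reducing family.

**Lemma 5.** *Given a one-way pair $(X,Y)$ in a digraph, we can compute a reducing family $\mathcal P$ and a partition $A,W,B$ of the vertices such that $A$ and $B$ are separated, $X\subseteq A\cup W$, $Y\subseteq B\cup W$, and $|W|\le2|\mathcal P|$. In particular, if $p$ disjoint undirected paths join $X$ to $Y$, then $|\mathcal P|\ge p/2$.*

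*Proof.* Compute a maximum family $\mathcal P_1$ of disjoint directed paths from $Y$ to $X$, and a set $W_1$ of size $|\mathcal P_1|$ that meets all such paths. Delete $W_1$. Let $B_0$ be the set of vertices now reachable from $Y\setminus W_1$, and let $A_0$ be the set of the other remaining vertices. Then $X\setminus W_1\subseteq A_0$, and $(B_0,A_0)$ is one-way.

Let $\mathcal P_2$ be a maximum set of disjoint arcs from $A_0$ to $B_0$. By Kőnig's theorem, some set $W_2$ of size $|\mathcal P_2|$ meets all arcs from $A_0$ to $B_0$. Both $\mathcal P_1$ and $\mathcal P_2$ are reducing families. We return the larger one, together with $W=W_1\cup W_2$, $A=A_0\setminus W_2$ and $B=B_0\setminus W_2$. Every undirected path from $X$ to $Y$ meets $W$, which gives the last statement. ∎

An *exit* of a set $S$ is an undirected path that starts in $S$, has its inner vertices in $N(S)$, and ends outside $N[S]$. We call $S$ *tight* if it has at least $|N(S)|/2$ disjoint exits.

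**Lemma 6.** *Given a set $A$ with $|N(A)|\le b$, we can compute a tight set $S$, together with its exits, such that $|N(S)|\le b$ and $|A|-b\le|S|\le|A|+2b$.*

*Proof.* If $A$ is not tight, Menger's theorem gives a set $W$ with $|W|<|N(A)|/2$ that meets all paths from $A$ to the complement of $N[A]$. Replace $A$ by the set $A'$ of vertices connected to $A\setminus W$ after $W$ is deleted. Then
$$N(A')\subseteq W,\qquad A\setminus A'\subseteq W,\qquad A'\setminus A\subseteq N(A).$$
Repeat until the set is tight. The boundary at least halves in each round. Hence at most $b$ vertices are lost and at most $2b$ are gained in total. ∎

The next lemma is the key to the analysis. It shows that exits of many different sets can be used together, even when the last vertex of one exit is adjacent to other sets.

**Lemma 7.** *Let $S_1,\dots,S_r$ be pairwise separated sets in a digraph, with union $S$. Suppose that we are given $p$ disjoint undirected paths. Each starts in some $S_i$, has all its other vertices outside $S$, and ends at a vertex with no neighbor in that $S_i$. Then we can find a reducing family of size at least $p/48$.*

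*Proof.* Let $T$ be the set of last vertices of the paths, and let $L$ be a maximal matching between $T$ and $S$ in the underlying graph.

Suppose first that $|L|\le p/4$. By maximality, the sets $S\setminus V(L)$ and $T\setminus V(L)$ are separated. At least $p/2$ of the paths avoid $V(L)$, and so they join these two sets. Lemma 5 gives a reducing family of size at least $p/4$.

Otherwise, extend more than $p/4$ of the paths by their edge of $L$. Each extended path joins two different sets $S_i$ and $S_j$. Two extended paths meet only if the new last vertex of one is the first vertex of the other. Thus each meets at most two others, and we can greedily select $p/12$ disjoint ones.

Using the greedy algorithm for Max Cut, split $S_1,\dots,S_r$ into two groups so that at least half of the selected paths join different groups. The unions of the two groups are separated. Lemma 5 gives a reducing family of size at least $p/48$. ∎

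### 3.2 The decomposition

Put $\varphi=\beta/100$. In the next lemma, neighborhoods and exits are taken in $D'$.

**Lemma 8.** *In any nonempty induced subdigraph $D'$ of $D$ we can find, in polynomial time, a nonempty set $S$ of one of the following types.*

- *Solid: $|N(S)|\le\varphi|S|$, and $D[S]$ is not breakable.*
- *Rich: $|N(S)|\le\varphi|S|$, and we have a reducing family of size at least $\varphi|S|$ in $D[S]$.*
- *Linked: $|N(S)|\le|S|/2$, and we have at least $\varphi|S|/2$ disjoint exits of $S$.*

*Proof.* We maintain a nonempty set $S$ with $|N(S)|\le\varphi|S|$, starting from $S=V(D')$.

Run Routine II on $D[S]$. If it fails, then $S$ is solid. Otherwise apply Lemma 5 in $D[S]$ to the pair that it returns. If $|\mathcal P|\ge\varphi|S|$, then $S$ is rich.

In the remaining case $|W|\le2\varphi|S|$. The smaller of the two sides, say $A$, satisfies
$$98\varphi|S|\le|A|\le|S|/2,\qquad |N(A)|\le|W|+|N(S)|\le3\varphi|S|.$$
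Apply Lemma 6 to $A$ in $D'$. We obtain a tight set $S'$ with
$$95\varphi|S|\le|S'|\le(1/2+6\varphi)|S|<|S|,\qquad |N(S')|\le3\varphi|S|\le|S'|/2.$$
If $|N(S')|>\varphi|S'|$, then $S'$ is linked. Otherwise we continue with $S'$ in place of $S$. The size decreases in each round, so the process ends. ∎

*Proof of Theorem 4.* Start with $D'=D$ and repeat the following until $D'$ is empty. Find a set $S$ by Lemma 8, and remove $N[S]$ from $D'$. If $S$ is linked, also remove the last vertices of its exits.

The sets found in this way are pairwise separated in $D$. A round removes at most $(1+\varphi)|S|$ vertices if $S$ is solid or rich. It removes at most $2|S|$ vertices if $S$ is linked, since disjoint exits use distinct vertices of $N(S)$.

Let $n_R$ and $n_L$ be the total sizes of the rich sets and of the linked sets. The families of the rich sets together form a reducing family of size at least $\varphi n_R$. Each exit is removed entirely in its own round, so the linked sets and their exits satisfy the hypothesis of Lemma 7. This gives a reducing family of size at least $\varphi n_L/96$. We return the larger of the two families, and denote its size by $\sigma$. The number of vertices outside the solid sets is at most
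$$\varphi n+2n_R+2n_L\le n/100+194\sigma/\varphi.$$

We now count the given disjoint arcs from $Y^*$ to $X^*$. Let $S$ be a solid set. If $|Z^*\cap S|\le\varepsilon|S|$, then $X^*\cap S$ or $Y^*\cap S$ has fewer than $|S|/10$ vertices, because $D[S]$ is not breakable. Otherwise $|S|<|Z^*\cap S|/\varepsilon$. In both cases $S$ contains at most $|S|/10+|Z^*\cap S|/\varepsilon$ of the arcs. Summing, at most $n/5$ of the arcs lie inside solid sets.

Every other arc has an endpoint outside all solid sets, since these sets are separated. Therefore
$$n/3\le n/5+n/100+194\sigma/\varphi,$$
and $\sigma=\Omega(\beta n)$. ∎

## 4 Approximation Algorithms

We first reduce EDS on arbitrary graphs to Theorem 4. We then implement the two routines, once for general graphs and once for bounded degree.

### 4.1 From graphs to digraphs

**Theorem 9.** *Given $(\varepsilon,\beta)$-routines for $G$, we can find in polynomial time an edge dominating set of size at most $(2-c\min\{\varepsilon,\beta^2\})k$, where $c>0$ is an absolute constant.*

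*Proof.* Let $M^*$ be a maximal matching with $k$ edges, and let $C^*=V(M^*)$. These objects are used only in the analysis. The set $C^*$ is a vertex cover, so it meets every pair. Call a pair *double* if both its vertices are in $C^*$. Then
$$t:=2k-\nu=\#\{\text{double pairs}\}+|C^*\cap U|.$$

We use three absolute constants. We set $\zeta=1/500$. The constant $c_1$ is small in terms of $\zeta$, and $c_0$ is small in terms of $\zeta$ and $c_1$. If $t>c_0\min\{\varepsilon,\beta^2\}\nu$, then $M$ already has the required size. We therefore analyze the algorithm under the assumption
$$t\le c_0\min\{\varepsilon,\beta^2\}\,\nu.\tag{1}$$
The algorithm stops if a guarantee derived from (1) fails, and it always returns the smaller of $M$ and the solution it has found.

**Step 1: unmatched vertices.** Apply Lemma 2 to $U$ with $K=\lceil4/(c_1\beta^2)\rceil$. We obtain $U_0\subseteq U$ and $F\subseteq V(M)$ with $N(U_0)\subseteq F$ and
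$$|U\setminus U_0|\le c_1\beta^2\nu/2,\qquad |F\setminus C^*|\le Kt.$$
By (1), we can make $Kt/\nu$ smaller than any given constant through the choice of $c_0$.

Call a set of disjoint reducing paths *valid* if their endpoints form an independent set disjoint from $F$. It suffices to find a valid set of $c_1\beta^2\nu$ paths. Indeed, Lemma 1 then gives a solution of size at most $(1-c_1\beta^2/2)\nu\le(2-c_1\beta^2)k$. Each of the steps below either finds a valid set of $\Omega(\beta^2\nu)$ paths, with a constant that depends only on $\zeta$, or passes to the next step.

**Step 2: one independent side.** Each pair is *live*, *settled* or *discarded*. Initially all pairs are live. In a settled pair, one vertex is *chosen*.

Let $\Gamma$ be the digraph on the vertices of the live pairs that has the arcs $(u,\bar w)$ and $(w,\bar u)$ for each edge $uw\notin M$ between such vertices. If $\Gamma$ has a path from $u$ to $v$, then it also has one from $\bar v$ to $\bar u$. For a set $P$ of live vertices, let $s(P)$ be the maximum number of disjoint paths from $P$ to $\bar P$ in $\Gamma$, where single vertices count as paths.

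**Claim 9.1.** *Every path of $\Gamma$ that starts outside $C^*$ and ends in $C^*$ contains a vertex of a double pair. Consequently, $s(P)\le2t+2|P\cap C^*|$.*

*Proof.* Such a path has an arc $(u,\bar w)$ with $u\notin C^*$ and $\bar w\in C^*$. The edge $uw$ forces $w\in C^*$, so the pair $w\bar w$ is double.

For the second statement, consider a path from $p$ to $\bar p'$, where $p,p'\in P\setminus C^*$. Since $\bar p'\in C^*$, the path uses one of the at most $2t$ vertices of double pairs. In a disjoint family, at most $2|P\cap C^*|$ paths are not of this form. ∎

The operation $\mathrm{Settle}(P)$ works as follows. Compute a set of $s(P)$ vertices that meets all paths from $P$ to $\bar P$, and discard the pairs that it meets. Let $R$ be the set of vertices reachable from the surviving vertices of $P$ in the new $\Gamma$. Choose all vertices of $R$, and declare their pairs settled.

The set $R$ contains no pair. Indeed, paths from $p$ to $u$ and from $p'$ to $\bar u$ would give a walk from $p$ through $u$ to $\bar p'$. Moreover, if $u\in R$ and $w$ is a live neighbor of $u$ that was not discarded, then $\bar w\in R$. So $w$ becomes the unchosen vertex of a settled pair. It follows that chosen vertices never have chosen or live neighbors. The operation discards at most $s(P)$ pairs and settles at least $|P|-2s(P)$.

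We first run $\mathrm{Settle}(\bar F)$. If $f\in F$ and $\bar f\in C^*$, then either $f\notin C^*$ or the pair is double. Hence $|\bar F\cap C^*|\le(K+2)t$. By Claim 9.1, at most $(2K+6)t\le\zeta\nu$ pairs are discarded. From now on, no vertex of $F$ is live or chosen.

Put $\rho=\beta\zeta^2/2$. We repeat the following while the number $m$ of live pairs is at least $\zeta\nu$. The live vertices outside $C^*$ form an independent set of size at least $m-t\ge(1-\varepsilon)m$. So Routine I gives an independent set $I$ of live vertices with $|I|\ge\beta\zeta\nu$. Compute $s=s(\bar I)$ disjoint paths from $\bar I$ to $I$.

*Case (a): $s\le\zeta|I|/2$.* Run $\mathrm{Settle}(\bar I)$. This settles at least $|I|/2$ pairs and discards at most $\zeta|I|/2$.

Otherwise $s>\rho\nu$. Since $\Gamma$ has at most $2\nu$ vertices, at least $s/2$ of the paths have at most $4/\rho$ vertices. Call these paths *short*. A path is *regular* if it does not contain both vertices of any pair. One of the next two cases applies.

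*Case (b): at least $s/4$ short paths are regular.* Each of them shares pairs with at most $4/\rho$ others. So we can select $\rho^2\nu/20$ of them that use disjoint sets of pairs. A regular path $u_0\dots u_\ell$ gives the reducing path $\bar u_0u_0\bar u_1u_1\dots\bar u_\ell u_\ell$, and both its endpoints are in $I$. We have found a valid set of $\Omega(\beta^2\nu)$ paths, and we stop.

*Case (c): at least $s/4$ paths are not regular.* On each such path, pick a vertex $u$ that comes after $\bar u$. Let $P$ be the set of picked vertices. If $u\in C^*$, then either its pair is double or $\bar u\notin C^*$. In both cases its path contains a vertex of a double pair, by Claim 9.1. Hence $|P\cap C^*|\le2t$, and $s(P)\le6t$. Run $\mathrm{Settle}(P)$. By (1), this settles at least $\rho\nu/4-12t\ge\rho\nu/8$ pairs and discards at most $6t\le\zeta\rho\nu/8$.

Every round that does not stop settles at least one pair, and discards at most $\zeta$ times as many as it settles. When the loop ends, we discard the remaining live pairs. At most $3\zeta\nu$ pairs have been discarded so far.

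**Step 3: the other side.** Write the settled pairs as $a_vb_v$, where $a_v$ is the chosen vertex. The vertices $a_v$ form an independent set disjoint from $F$.

Compute a maximal matching among the vertices $b_v$. If it has at least $\zeta\nu$ edges, then the paths $a_ub_ub_va_v$ given by its edges form a valid set, and we stop. Otherwise we discard the pairs that it meets. The surviving pairs now form a bipartite piece, whose digraph we call $D$. In total, at most $5\zeta\nu=\nu/100$ pairs have been discarded.

Define
$$X^*=\{v\in V(D):a_v\notin C^*\},\qquad Y^*=\{v\in V(D):b_v\notin C^*\}.$$
Then $(X^*,Y^*)$ is one-way. The set $Z^*$ of the other vertices of $D$ has size at most $t$.

At most $2t$ edges of $M^*$ meet $U$ or a double pair, and at most $\nu/100$ further edges meet a discarded pair. Each remaining edge of $M^*$ has the form $a_ub_v$ with $u\in Y^*$ and $v\in X^*$. These edges give a set $\mathcal M$ of disjoint arcs from $Y^*$ to $X^*$, with
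$$|\mathcal M|\ge\nu/2-2t-\nu/100\ge0.48\nu.$$
In particular, $\mathcal M$ misses at most $0.04\nu$ vertices of $D$.

**Step 4: the digraph.** A reducing family of $D$ gives a valid set of paths provided that none of its paths starts in $V_F=\{v\in V(D):b_v\in F\}$.

Suppose first that $|V_F|<\nu/10$. The digraph $D-V_F$ has $n\le\nu$ vertices and contains at least $0.38\nu\ge n/3$ arcs of $\mathcal M$. Thus $n\ge0.76\nu$, and $|Z^*|\le\varepsilon n/10$ by (1). Theorem 4 gives a valid set of $\Omega(\beta\nu)$ paths.

Now suppose that $|V_F|\ge\nu/10$, and let $P=\{a_v:v\in V_F\}$. As in Step 2, we have $e:=|P\cap C^*|\le(K+1)t$. Apply Lemma 2 to $P$ inside the bipartite piece, with parameter $100$. We obtain $P_0$ and $F'$ with $|P\setminus P_0|\le\nu/100$ and $|F'\setminus C^*|\le100e$. The sets
$$X=\{v:a_v\in P_0\},\qquad Y=\{v:b_v\notin F\cup F'\}$$
form a one-way pair, and $Y\cap V_F=\emptyset$.

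At least $0.06\nu$ vertices of $V_F$ are covered by $\mathcal M$, and at most $e$ of them are tails. So at least $0.05\nu-e$ arcs of $\mathcal M$ have their head in $X$. The tail $y$ of an arc of $\mathcal M$ has $b_y\notin C^*$, so at most $Kt+100e$ tails lie outside $Y$. Hence there are at least $0.04\nu$ disjoint arcs from $Y$ to $X$. A maximum set of such arcs gives a valid set of paths. ∎

### 4.2 General graphs

We use two randomized polynomial-time algorithms of Agarwal et al. (2005).

- *Min 2CNF Deletion.* Suppose that a 2-CNF formula on $N$ variables has an assignment violating $\ell$ clauses. Then one can find an assignment violating $O(\ell\sqrt{\log N})$ clauses.
- *Directed Balanced Separator.* There is a constant $c'>0$ with the following property. Suppose that an $N$-vertex digraph has a set $S$ with $N/10\le|S|\le9N/10$ that is left by $\ell$ arcs. Then one can find a set $S'$ with $c'N\le|S'|\le(1-c')N$ that is left by $O(\ell\sqrt{\log N})$ arcs.

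**Theorem 10.** *There is a randomized polynomial-time $\big(2-\Omega(1/\sqrt{\log k})\big)$-approximation algorithm for EDS, where $k\ge2$ is the size of the optimum.*

*Proof.* Let $\varepsilon=c/\sqrt{\log2\nu}$ for a small constant $c$. We give $(\varepsilon,\beta)$-routines with constant $\beta$. Since $\nu\le2k$, the result then follows from Theorem 9.

*Routine I.* Take a variable $x_u$ for each vertex of the piece. Take the clause $\neg x_u\vee\neg x_w$ for each edge $uw$, and the clause $x_u\vee x_{\bar u}$ for each pair. An independent set of size at least $(1-\varepsilon)m$ violates at most $\varepsilon m$ clauses. We can thus find an assignment that violates at most $m/2$. From its true vertices, delete one endpoint of each violated edge clause. What is left is an independent set of size at least $m/2$.

*Routine II.* Orient every edge of the piece from its $a$-vertex to its $b$-vertex, and add the arcs $(b_v,a_v)$. Suppose that $(X,Y)$ shows that the digraph of the piece is breakable. Consider
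$$S=\{a_v:v\in X\}\cup\{b_v:v\notin Y\}.$$
Both $S$ and its complement contain at least a tenth of the $2m$ vertices. The only arcs leaving $S$ are the arcs $(b_v,a_v)$ with $v\notin X\cup Y$, and there are at most $\varepsilon m$ of them. We can thus find a set $S'$, with at least $2c'm$ vertices on each side, that is left by at most $c'm/2$ arcs.

Let $X'$ consist of those $v$ for which $a_v,b_v\in S'$ and no arc leaves $S'$ from $a_v$. Let $Y'$ consist of those $v$ for which $a_v,b_v\notin S'$. The pair $(X',Y')$ is one-way. For every $v$ outside $X'\cup Y'$, one of $a_v,b_v$ is the tail of an arc leaving $S'$. Hence $|X'|,|Y'|\ge c'm/2$. ∎

### 4.3 Bounded degree

**Theorem 11.** *There is a randomized polynomial-time $\big(2-\Omega(\log\log\Delta/\log\Delta)\big)$-approximation algorithm for EDS on graphs of maximum degree at most $\Delta$, for all $\Delta\ge3$.*

*Proof.* We may assume that $\Delta$ exceeds a large constant, since a bound on the degree can always be weakened. Let $Q(y)$ be the probability that a standard Gaussian exceeds $y$. We have $Q(y)=\Omega(e^{-y^2})$ for $y\ge0$. Put $C=13000$ and
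$$\varepsilon=\frac{\ln\ln\Delta}{16C^2\ln\Delta},\qquad\theta=2\sqrt{\varepsilon\ln\Delta},\qquad\lambda=\frac{\theta}{2\varepsilon},\qquad q=Q(C\theta).$$
Then $\theta\lambda=2\ln\Delta$ and $q=\Omega((\ln\Delta)^{-1/4})$. We give $(\varepsilon,\beta)$-routines with $\beta=q/4000$. Since $\beta^2=\Omega(\varepsilon)$, the result then follows from Theorem 9.

Given a piece with $m$ pairs, we look for unit vectors $z_0$ and $z_u$, one for each vertex $u$ of the piece. For an edge $uw$, write $x_{uw}=-z_0\cdot(z_u+z_w)$. The constraints are
$$(z_0+z_u)\cdot(z_0+z_w)=0\quad\text{for each edge }uw,\qquad\sum_{\text{pairs }uw}x_{uw}\le2\varepsilon m.$$
An independent set of size at least $(1-\varepsilon)m$ gives a solution: set $z_u=z_0$ on that set and $z_u=-z_0$ elsewhere. As usual, we ignore the exponentially small error in solving the semidefinite program. The edge constraint is equivalent to $\|z_u+z_w\|^2=2x_{uw}$, so in particular $x_{uw}\ge0$.

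Draw a standard Gaussian vector $g$, and give each vertex the score
$$h(u)=g\cdot z_u+\lambda\,z_0\cdot z_u.$$
For an edge $uw$ with $x=x_{uw}$, the sum $h(u)+h(w)$ is Gaussian with mean $-\lambda x$ and variance $2x$. If $x=0$, the sum is zero. Otherwise
$$\Pr[h(u)+h(w)>\theta]\le\exp\Big(-\frac{(\theta+\lambda x)^2}{4x}\Big)\le e^{-\theta\lambda}=\Delta^{-2}.$$
Call $u$ *spoiled* if $h(u)+h(w)>\theta$ for some neighbor $w$. Each vertex is spoiled with probability at most $1/\Delta$.

*Routine I.* Return the unspoiled vertices with score above $\theta/2$. They form an independent set.

At least $m/2$ pairs $uw$ have $x_{uw}\le4\varepsilon$. Each of them has a vertex whose score has mean at least $-2\lambda\varepsilon=-\theta$ and variance 1. So the expected size of the set is at least $(Q(3\theta/2)-1/\Delta)m/2\ge qm/4$. Its size is at most $m$, and hence it is at least $qm/8$ with probability at least $q/8$.

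*Routine II.* We add the constraint
$$\sum_{u,v}\|z_{a_u}+z_{b_v}\|^2\ge m^2/25,$$
where the sum is over all ordered couples of vertices of the digraph. If the digraph is breakable, then the solution given by $\{a_v:v\in X\}\cup\{b_v:v\in Y\}$ satisfies all constraints.

Each term of the sum is at most 4, so at least $m^2/200$ terms are at least $1/50$. Write $x_v=x_{a_vb_v}$. At most $m/800$ vertices $v$ have $x_v>1600\varepsilon$. Thus at least $m^2/400$ couples $(u,v)$ satisfy
$$\|z_{a_u}+z_{b_v}\|^2\ge1/50\qquad\text{and}\qquad x_u,x_v\le1600\varepsilon.$$

Fix such a couple. The means of $h(a_u)+h(b_v)$ and $h(a_v)+h(b_u)$ add up to $-\lambda(x_u+x_v)\ge-1600\theta$. If the second mean exceeds $\theta$, then the second sum exceeds $\theta$ with probability at least $1/2$. Otherwise the first sum has mean at least $-1601\theta$ and standard deviation at least $1/8$. It then exceeds $\theta$ with probability at least $Q(8\cdot1602\,\theta)\ge q$.

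Call a couple $(u,v)$ *successful* if $a_u$ is unspoiled and $h(a_u)+h(b_v)>\theta$. By the above, the expected number of successful couples is at least $qm^2/800-m^2/\Delta\ge qm^2/1000$. So with probability at least $q/2000$ there are at least $2\beta m^2$ of them.

In that event, let $j=\lceil\beta m\rceil$. Let $X'$ index the $j$ unspoiled $a$-vertices of highest score, and let $Y'$ index the $j$ $b$-vertices of highest score. Suppose that the lowest scores in these two sets had sum at most $\theta$. Then every successful couple would use one of the top $j-1$ vertices of one of the two sets. This allows at most $2(j-1)m<2\beta m^2$ successful couples, a contradiction.

Hence $h(a_u)+h(b_v)>\theta$ for all $u\in X'$ and $v\in Y'$. Since $a_u$ is unspoiled, $a_ub_v$ is not an edge. So $(X',Y')$ is one-way.

Both routines succeed with probability $\Omega(q)$, and polynomially many repetitions suffice. ∎

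## 5 Hardness for Bounded Degree

In this section we show that Theorem 11 cannot be improved, except for the constant.

**Theorem 12.** *Assume the UGC. There is a constant $C$ such that, for all sufficiently large $\Delta$, no randomized polynomial-time algorithm approximates EDS within $2-C\log\log\Delta/\log\Delta$ on graphs of maximum degree at most $\Delta$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

We use the weighted graph of Austrin et al. (2011) and sample a sparse graph from it. In the negative case, every vertex cover contains almost all vertices. In the positive case, about half of the vertices cover almost all edges. The additional point needed for EDS is that the edges inside this half are spread evenly. It therefore has an almost perfect matching, even after sampling.

A unique game is a bipartite multigraph $(A,B,E)$ without isolated vertices, together with a permutation $\pi_e$ of $[r]$ for each edge $e$. A labeling $\ell$ satisfies $e=ab$ if $\ell(b)=\pi_e(\ell(a))$. The UGC (Khot, 2002) states that for each $\gamma>0$ there is an $r$ for which it is NP-hard to distinguish games where a $1-\gamma$ fraction of the edges can be satisfied from games where at most a $\gamma$ fraction can.

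Let $\alpha=1/\lfloor\ln\Delta/(C_0\ln\ln\Delta)\rfloor$ for a large constant $C_0$, and let $p=1/2-\alpha$. Let $\mathcal D$ be the distribution on two bits that gives probability $p$ to each of $10$ and $01$, and probability $2\alpha$ to $00$. The two bits have correlation $-p/(1-p)$.

Let $\tau_\alpha<0$ be the $\alpha$-quantile of a standard Gaussian. Let $\Lambda$ be the probability that two standard Gaussians with correlation $-p/(1-p)$ are both at most $\tau_\alpha$. We need the following consequence of the invariance principle. Means and influences are taken with respect to the $p$-biased measure.

**Theorem 13** (Dinur et al., 2009; Mossel, 2010). *There are $\eta>0$ and an integer $L$, depending only on $\alpha$, with the following property. If $f:\{0,1\}^r\to[0,1]$ has mean at least $\alpha$ and $\mathrm{Inf}_i^{\le L}(f)\le\eta$ for all $i$, then $\mathbb E_{(x,x')\sim\mathcal D^r}[f(x)f(x')]\ge\Lambda/2$.*

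To estimate $\Lambda$, write the two Gaussians as $u\xi\pm v\xi'$, where $\xi$ and $\xi'$ are independent standard Gaussians. Here $u^2=\frac12\big(1-\frac p{1-p}\big)\ge\alpha$ and $v\le1$. Both are at most $\tau_\alpha$ whenever $|\xi'|\le1$ and $\xi\le-(|\tau_\alpha|+1)/\sqrt\alpha$. Since $|\tau_\alpha|\le\sqrt{2\ln(1/\alpha)}$, for large $C_0$ we get
$$\Lambda\ge\exp\big(-O(\alpha^{-1}\ln(1/\alpha))\big)\ge\Delta^{-1/2}.$$

**Construction:** Take a unique game with $\gamma<\min\{\alpha/\Delta,\ \alpha\eta^2/(8L)\}$, and let $\Omega=B\times\{0,1\}^r$. For a string $x$ and an edge $e$, define $x^e$ by $x^e_{\pi_e(i)}=x_i$. A *sample* is drawn as follows.

1. Pick $a\in A$ with probability proportional to its degree.
2. Pick two independent uniform edges $e=ab$ and $e'=ab'$ at $a$.
3. Draw $(x,x')\sim\mathcal D^r$, and output $\big((b,x^e),(b',x'^{e'})\big)$.

This is a symmetric distribution on $\Omega^2$. Let $\mu$ be its marginal, and let
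$$w(z,z')=\frac{\Pr[\text{the sample is }(z,z')]}{\mu(z)\mu(z')}.$$
With $N_0=|E|(2/\alpha)^r$, every value $\mu(z)$ is a positive multiple of $1/N_0$. In particular $w\le N_0$.

Let $N=\Delta N_0^2$ and $d=\Delta/2$. The graph $H$ has $\mu(z)N$ copies of each $z\in\Omega$. A copy of $z$ and a different copy of $z'$ are joined independently with probability $d\,w(z,z')/N$. The absence of loops changes each expected number of edges below by at most $dN_0=o(N)$.

**Lemma 14.** *If some labeling satisfies a $1-\gamma$ fraction of the edges, then with probability at least $0.9$ the graph $H$ has an edge dominating set of size $(1/4+O(\alpha))N$.*

*Proof.* Let $\ell$ be the labeling. Let $I$ consist of the copies of all $(b,x)$ with $x_{\ell(b)}=1$, and let $J$ consist of the other vertices. Then $|J|=(1-p)N$. If $e$ and $e'$ are both satisfied, then the sample does not have both ends in $I$. So the expected number of edges inside $I$ is at most $\gamma dN\le\alpha N$.

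Call a sample *good* if $e$ and $e'$ are both satisfied and $x_{\ell(a)}=x'_{\ell(a)}=0$. A good sample has both ends in $J$. A sample is good with probability at least $2\alpha(1-2\gamma)$. Conditioned on any value of its first end, it is good with probability at most $2\alpha/(1-p)$.

Color each edge of $H$ red independently, with the probability that a sample with those ends is good. Put $d'=2\alpha d/(1-p)$, and note that $d'\ge\alpha^{-2}$. The red degree of a vertex of $J$ is a sum of independent indicators with mean at most $d'$. The expected number of red edges is at least $(1-2\gamma)d'|J|/2-o(N)$.

Delete red edges until all red degrees are at most $\lceil d'\rceil$. Each red degree has standard deviation at most $\sqrt{d'}$, so we delete at most $|J|\sqrt{d'}$ edges in expectation. By Vizing's theorem, the remaining red edges split into at most $d'+2$ matchings. The largest of them has expected size at least
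$$\frac{(1-2\gamma)d'|J|/2-|J|\sqrt{d'}-o(N)}{d'+2}\ge(1-O(\alpha))\frac{|J|}2.$$

By Markov's inequality, with probability at least $0.9$ this matching misses $O(\alpha N)$ vertices of $J$ and there are $O(\alpha N)$ edges inside $I$. Take the matching, one edge at each non-isolated vertex of $J$ that it misses, and all edges inside $I$. This is an edge dominating set of size $|J|/2+O(\alpha N)$. ∎

**Lemma 15.** *If no labeling satisfies more than a $\gamma$ fraction of the edges, then with high probability $H$ has no independent set of size at least $2\alpha N$.*

*Proof.* Fix a set $T$ of at least $2\alpha N$ vertices, and let $f(z)$ be the fraction of the copies of $z$ that lie in $T$. Write $f_b(x)=f(b,x)$, and let $f_a(x)$ be the average of $f_b(x^e)$ over the edges $e=ab$ at $a$. We measure subsets of $A$ by degree. The mean of $f$ is at least $2\alpha$, so $f_a$ has mean at least $\alpha$ for at least an $\alpha$ fraction of the vertices $a$.

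Suppose that, for an $\alpha/2$ fraction of the vertices $a$, some coordinate $i$ has $\mathrm{Inf}_i^{\le L}(f_a)>\eta$. Label each such $a$ with such a coordinate $i$. By convexity of influences, at least an $\eta/2$ fraction of the edges $e=ab$ at $a$ have $\mathrm{Inf}^{\le L}_{\pi_e(i)}(f_b)\ge\eta/2$. Each $f_b$ has at most $2L/\eta$ coordinates with influence this large, and we label $b$ with a random one of them. In expectation we satisfy at least an $\alpha\eta^2/(8L)>\gamma$ fraction of the edges, a contradiction.

So Theorem 13 applies to $f_a$ for at least an $\alpha/2$ fraction of the vertices $a$. For a sample $(z,z')$ we obtain
$$\mathbb E[f(z)f(z')]=\mathbb E_a\,\mathbb E_{(x,x')}[f_a(x)f_a(x')]\ge\alpha\Lambda/4.$$
The expected number of edges inside $T$ is therefore at least $dN\alpha\Lambda/8-o(N)$, which is at least $N$ for large $\Delta$. Hence $T$ is independent with probability at most $e^{-N}$. A union bound over the at most $2^N$ sets $T$ finishes the proof. ∎

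*Proof of Theorem 12.* Let $G$ be obtained from $H$ by deleting all vertices of degree more than $\Delta=2d$. Every vertex has expected degree at most $d$, so by the Chernoff bound it is deleted with probability at most $e^{-d/3}$. Thus, with probability at least $0.9$, at most $\alpha N$ vertices are deleted.

Deleting a vertex $v$ does not increase the optimum of EDS. Indeed, each solution edge $uv$ can be replaced by another edge at $u$, or dropped if there is none. So in the positive case the optimum of $G$ is at most $(1/4+O(\alpha))N$, by Lemma 14.

In the negative case, Lemma 15 shows that every vertex cover of $G$ has at least $(1-3\alpha)N$ vertices. The optimum is then at least $(1-3\alpha)N/2$.

The ratio between the two bounds is $2-O(\alpha)$, where $\alpha=O(\log\log\Delta/\log\Delta)$. For fixed $\Delta$ the construction takes polynomial time. A better approximation would therefore decide the unique game with bounded error. ∎
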